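\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\La}{\Lambda}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ps}[1]{[\![ #1 ]\!]}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}

\title{The Codimension of Iwasawa Modules over CM Fields}
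\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the compositum of the $\zp$-extensions of a CM field, the Iwasawa module ramified at a set of primes over $p$ is expected to be pseudo-null as soon as the set is smaller than a CM type. We prove this, after inverting $p$, for almost every twist of a given character by a character of $p$-power order with one tamely ramified prime. We also show that the characteristic elements attached to distinct CM types are coprime for almost every such twist. In the absence of trivial zeros, we determine the exact codimension of each module. The unramified module then has codimension $d+1$ for a field of degree $2d$, and we compute the degree of its top Chern class under a class number condition.
\end{abstract}

\section{Introduction}

A main conjecture describes an Iwasawa module in codimension one. It says nothing about a module supported in larger codimension, and many of the modules of greatest interest are believed to be of this kind. The basic example is the unramified Iwasawa module over the compositum of all $\zp$-extensions of a number field, which is pseudo-null according to Greenberg's generalized conjecture \cite[Conj.~3.5]{Gr}.

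Higher Chern classes were introduced in \cite{B1} to measure such modules. Bleher, Chinburg, Greenberg, Kakde, Sharifi and Taylor \cite{B2} carried the theory from imaginary quadratic fields to CM fields, and Kataoka \cite{Ka} made it equivariant. These works relate Iwasawa modules to the common zeros of several characteristic elements, but they leave open the codimension in which those zeros and modules lie. For instance, \cite[Thm.~C]{B2} assumes that two characteristic elements are coprime. Its authors also suspect that the module responsible for the last term of \cite[Thm.~A]{B2} often has codimension greater than two. Pseudo-nullity itself has been proved under hypotheses on class groups, units or cup products, notably by Minardi \cite{Mi}, McCallum \cite{Mc}, Sharifi \cite{Sh} and Fujii \cite{Fu}; see \cite{Ya} for recent work.

In this paper, we settle these questions, away from $p$, for almost all members of a family of characters. The family passes through an arbitrary character of order prime to $p$ of an arbitrary $p$-ordinary CM field. Theorem A gives the codimension of the Iwasawa modules, and Theorem B gives the coprimality of the characteristic elements. Neither has a hypothesis on class numbers or regulators. Theorem C applies this to Greenberg's conjecture. Theorem D shows that the top Chern classes in these families can be arbitrarily large.

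Let us fix notation. Let $p$ be an odd prime and $E$ a CM field of degree $2d$ in which every prime over $p$ of the maximal real subfield splits. Let $S_p$ be the set of primes of $E$ over $p$. Put $d_v=[E_v:\mathbb{Q}_p]$, and put $d_P=\sum_{v\in P}d_v$ for $P\subset S_p$. A CM type is a subset $\Sigma$ of $S_p$ containing one prime from each conjugate pair, so that $d_\Sigma=d$. Let $\widetilde E$ be the compositum of the $\zp$-extensions of $E$, and let $\Gamma=\Gal(\widetilde E/E)\cong\zp^r$. We have $r\ge d+1$. Equality is Leopoldt's conjecture, a proof of which has been announced in \cite{OAI}; we do not use that work.

Fix a character $\psi$ of the absolute Galois group of $E$ of finite order prime to $p$. Fix also a power $q>1$ of $p$ and a primitive $q$th root of unity $\zeta$, and set
$$
\mc{O}=\zp[\psi,\zeta],\qquad \pi=\zeta-1,\qquad \La=\mc{O}\ps{\Gamma},\qquad R=\La/\pi\La .
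$$
Let $S$ consist of $S_p$ and the primes at which $\psi$ ramifies.

\begin{definition}
A \emph{twist} at a prime $\mf{q}\notin S$ is a character $\chi$ of order $q$ that is totally ramified at $\mf{q}$ and unramified outside $S_p\cup\{\mf{q}\}$. A statement holds for \emph{almost all twists} if it holds for every twist at every prime outside a set of density zero.
\end{definition}

By Poitou--Tate duality, there is a twist of conductor $\mf{q}$ whenever $\mf{q}$ splits completely in the maximal abelian extension of $E(\mu_q)$ of exponent $q$ unramified outside $S$. Thus twists exist at a set of primes of positive density.

For $\xi=\psi$ or $\psi\chi$, let $E_\xi$ be the field cut out by $\xi$, and let $K=E_\xi(\mu_p)\widetilde E$. Let $X_P$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $P$. Write $[x]$ for the image of a Galois element $x$ in $\Gamma\subset\La^\times$, and put
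$$
X_P^\xi=X_P\otimes_{\zp\ps{\Gal(K/E)}}\La ,
$$
where $x$ acts on $\La$ by $\xi(x)[x]$. When $X_\Sigma^\xi$ is torsion, we let $\mc{L}_{\Sigma,\xi}$ generate its characteristic ideal. The main conjecture of Hida and Tilouine \cite{HT} predicts that this element is given by a Katz $p$-adic $L$-function.

Call $v\in S_p$ \emph{exceptional} if $\psi$ or $\omega\psi^{-1}$ is trivial on the decomposition group at $v$, where $\omega$ is the Teichm\"uller character. These primes are the source of trivial zeros. By \cite[Lem.~3.1]{B2}, the decomposition group $\Gamma_v\subset\Gamma$ has rank $d_v+1$. Let $c(\psi)$ be the least rank of $\Gamma_v$ for an exceptional $v$, and let $c(\psi)=r$ if there is none. In all cases $c(\psi)\ge2$.

\begin{thmA}
For almost all twists $\chi$, the following hold for every $P\subset S_p$ with $d_P\le d$.
\begin{enumerate}
\item[(i)] The support of $X_P^{\psi\chi}[1/p]$ has codimension at least $\min(d-d_P+1,c(\psi))$. In particular, this module is torsion over $\La[1/p]$, and it is pseudo-null if $d_P<d$.
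\item[(ii)] If no prime is exceptional, then $X_P^{\psi\chi}[1/p]$ is either zero or Cohen--Macaulay of pure codimension $d-d_P+1$.
\item[(iii)] If $d_P<d$ and the prime $\pi\La$ is not in the support of $X_P^\psi$, then $X_P^{\psi\chi}$ is pseudo-null over $\La$.
\end{enumerate}
\end{thmA}

\begin{remark}
Let $\mc{S}\subset S_p$ contain a CM type, and let $P$ be its complement. Then $d-d_P$ is the rank $\ell$ of \cite{B2}, and (ii) gives codimension $\ell+1$. This is a sharp form of the suspicion recalled above. For $P=\varnothing$ and $r=d+1$, part (ii) says that the unramified module $X_\varnothing^{\psi\chi}[1/p]$ is a finite-dimensional vector space.
\end{remark}

Let us call CM types $\Sigma_0,\dots,\Sigma_m$ a \emph{chain} if the sets $\Sigma_0-\Sigma_i$ increase strictly with $i$. Any two distinct CM types form a chain. By convention, the unit ideal has infinite height.

\begin{thmB}
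For almost all twists $\chi$ and every chain $\Sigma_0,\dots,\Sigma_m$, the ideal
$$
(\mc{L}_{\Sigma_0,\psi\chi},\dots,\mc{L}_{\Sigma_m,\psi\chi})\subset\La[1/p]
$$
has height at least $\min(m+1,c(\psi))$. In particular, the characteristic elements of distinct CM types are pairwise coprime in $\La[1/p]$.
\end{thmB}

One does not expect coprimality for every character. In \cite[Rem.~5.8]{B2}, a common factor is predicted for certain self-dual characters.

\begin{thmC}
Let $F_0/E$ be a finite abelian extension of degree prime to $p$, and suppose that the unramified Iwasawa module over $F_0\widetilde E$ is pseudo-null. Then Greenberg's generalized conjecture holds for $F_0E_\chi$ for almost all twists $\chi$. In particular, if it holds for $E$, then it holds for almost all of the fields $E_\chi$.
\end{thmC}

For the last theorem, let $G$ be the Galois group of the maximal extension of $E$ unramified outside $S$. Define $\Psi\colon G\to R^\times$ by $\Psi(x)=\psi(x)[x]\bmod\pi$.

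\begin{thmD}
Suppose that $r=d+1$, that no prime is exceptional, and that $p$ does not divide the class number of $E_\psi$. There are continuous cocycles $y_1,\dots,y_d\colon G\to R(\omega\Psi^{-1})$ such that, for almost all twists $\chi$,
$$
\dim_{\mc{O}[1/p]}X_\varnothing^{\psi\chi}[1/p]=\mathrm{length}\ \frac{R}{(\Psi(g)-1,\,y_1(g),\dots,y_d(g))}<\infty ,
$$
where $g$ is a Frobenius element at the prime $\mf{q}$ of $\chi$. For each $n$, this dimension is at least $n$ for the twists at a set of primes of positive density.
\end{thmD}

The proofs compare a presentation of the twisted module with one of the untwisted module. They agree modulo $\pi$, apart from one new generator and one new relation. In Section~\ref{s:twist}, we compute the difference modulo $\pi^2$. It is the Frobenius element of $\mf{q}$ in a central extension of the kind that appears in \cite[Thm.~D]{B2}, and commutators make it sufficiently random. We have no control of the terms of higher order in $\pi$. The lemmas of Section~\ref{s:codim} show that none is needed.

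Several ideas here have older sources. The use of Chebotarev's theorem to select twists with prescribed Selmer groups follows Mazur and Rubin \cite{MR}. Central extensions that govern the variation of a pairing appear in the work of Stevenhagen \cite{St} on class groups and of Smith \cite{Sm} on Cassels--Tate pairings. Section~\ref{s:codim} combines deformation to the normal cone \cite[Ch.~5]{Ful} with the idea of Kleiman's transversality theorem \cite{Kl}.

We end with the limits of these results. They do not prove Greenberg's conjecture, or coprimality, for any character given in advance, and we cannot show that the excluded set of primes is finite. The conclusions at the prime $\pi\La$ depend on the vanishing of a $\mu$-invariant for $\psi$. Finally, as in \cite{B2}, statements about characteristic elements become statements about $p$-adic $L$-functions only through the main conjecture.

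\section{Duality}\label{s:duality}

Let $\chi$ be a twist at $\mf{q}$, and let $G'$ be the Galois group of the maximal extension of $E$ unramified outside $S\cup\{\mf{q}\}$. Write $G_v$ for the absolute Galois group of $E_v$. The embeddings at the primes of $S$ are fixed once and for all. An embedding at $\mf{q}$ determines a Frobenius element $g\in G$. Since $\chi$ is tamely ramified at $\mf{q}$, this element lies in $G_0=\ker\omega$.

Let $T_\chi$ be $\La$, with $x\in G'$ acting by the product of the cyclotomic character and $(\psi\chi(x)[x])^{-1}$. Define the $G$-module $T$ in the same way without $\chi$. Both reduce modulo $\pi$ to $\bar T=R(\omega\Psi^{-1})$, and bars will always denote this reduction. We write $W^\vee$ for the Pontryagin dual of $W$ and put $W^*=W^\vee(1)$. We fix an isomorphism $\mu_p\cong\fp(\omega)$, so that $\bar T^*=R^\vee(\Psi)$. At a prime of $S-S_p$, all local cohomology of these modules vanishes, since $\psi$ is ramified modulo $\pi$.

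All cochains are continuous. For $H=G$ or $G'$, put
$$
\rC^i_c(H,W)=\rC^i(H,W)\oplus\bigoplus_{v\in S}\rC^{i-1}(G_v,W),\qquad d(z,(w_v))=(dz,(z|_{G_v}-dw_v)).
$$
No condition is imposed at $\mf{q}$. The global and local cochain complexes of $T$ and $T_\chi$ are perfect over $\La$ and compatible with derived base change to quotients of $\La$ \cite[\S\S3.4, 4.2]{Ne}. The global Euler characteristic is $-d$, and the local one at $v\in S_p$ is $-d_v$.

Poitou--Tate duality \cite[\S\S5.4, 6.3]{Ne} identifies $\rH^i_c(G,W)$ with $\rH^{3-i}(G,W^*)^\vee$. It identifies $\rH^i_c(G',W)$ with the dual of the cohomology in degree $3-i$ of the complex for $W^*$ formed as above with $\{\mf{q}\}$ in place of $S$. Consequently, $\rH^3_c(G',W)=0$, and $\rH^2_c(G',W)$ is dual to the group of $1$-cocycles $c\colon G'\to W^*$ that vanish on $G_{\mf{q}}$. For $W=\bar T$, the pairing is
\begin{equation}\label{eq:pair}
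\langle(z,w),c\rangle=\sum_{v\in S}\inv_v(w_v\cup c-\sigma)-\inv_{\mf{q}}(\sigma)\in\fp ,
\end{equation}
where $\sigma\in\rC^2(G',\mu_p)$ satisfies $d\sigma=z\cup c$. The pairing for $G$ is given by the same formula without the last term.

Set $Y_\chi=\rH^2_c(G',T_\chi)$. For $v\in S_p$, let $D_v\subset Y_\chi$ be the image of $\rH^1(G_v,T_\chi)$.

\begin{lemma}\label{lem:X}
There is an isomorphism $X_P^{\psi\chi}[1/p]\cong\bigl(Y_\chi/\sum_{v\in S_p-P}D_v\bigr)[1/p]$.
\end{lemma}

\begin{proof}
We compare Pontryagin duals, ignoring groups of finite exponent. The local cohomology at $\mf{q}$ has finite exponent, since $\chi$ is ramified there. The quotient of $Y_\chi$ is therefore dual to the group of classes in $\rH^1(G',T_\chi^*)$ that are locally trivial at the primes of $S\cup\{\mf{q}\}$ outside $P$.

The module $\La^\vee$ has no higher cohomology for closed subgroups of $\Gamma$. So the higher cohomology of $T_\chi^*$ for closed subgroups of $\Gal(K/E)$ has finite exponent. By inflation and restriction, our classes correspond to the equivariant homomorphisms $X_P\to T_\chi^*$ that kill the decomposition groups outside $P$. The last condition is automatic, because each nonarchimedean completion of $K$ contains the unramified $\zp$-extension. At $p$, this is \cite[Lem.~3.1(ii)]{B2}.
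\end{proof}

Let $A$ be the Pontryagin dual of the group of all $1$-cocycles $G\to R^\vee(\Psi)$. It is a finitely generated $R$-module. It is generated by the values of the cocycle $a\colon G\to A(\Psi)$ for which $a(x)$ is the functional $c\mapsto c(x)(1)$. The dual of the coboundary map is a homomorphism
$$
\nu\colon A\to R,\qquad \nu(a(x))=\Psi(x)-1,
$$
whose kernel is $\bar Y=\rH^2_c(G,\bar T)$.

\begin{lemma}\label{lem:A}
We have $Y_\chi/\pi Y_\chi=\rH^2_c(G',\bar T)=A/Ra(g)$. Inflation from $G$ to $G'$ is the natural map $\bar Y\to A/Ra(g)$.
\end{lemma}

\begin{proof}
The first equality holds since $\rH^3_c(G',T_\chi)=0$. A cocycle $G'\to R^\vee(\Psi)$ that vanishes on $G_{\mf{q}}$ vanishes on all inertia groups over $\mf{q}$. It is thus the same as a cocycle on $G$ that vanishes at $g$, which gives the second equality. If $(z,w)$ comes from $G$, we may take $\sigma$ in \eqref{eq:pair} to come from $G$, and then $\inv_{\mf{q}}(\sigma)=0$.
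\end{proof}

Fix cocycles $\mathbf{z}_i=(z_i,(w_{i,v})_v)$ for $1\le i\le b$ that generate $\rH^2_c(G,T)$. Their reductions generate $\bar Y$, since $\rH^3_c(G,T)$ is $\mc{O}$ or $0$ and has no $\pi$-torsion. By a \emph{row}, we mean a pair $(y,m)\in\rC^1(G,T)\oplus\La^b$ with $dy=\sum_i m_iz_i$. A row has local cocycles
$$
\eta_v=\sum_i m_iw_{i,v}-y|_{G_v},
$$
and $d(y,0)+(0,\eta)=\sum_i m_i\mathbf{z}_i$.

Let $\mf{m}$ be the maximal ideal of $R$. Let $U$ be the set of primes $\mf{p}\ne\mf{m}$ of $R$ such that, for every $v\in S_p$, the character $\Psi|_{G_v}$ is neither $1$ nor $\omega$ modulo $\mf{p}$. Its complement consists of $\mf{m}$ and the primes modulo which $\Gamma_v$ is trivial for some exceptional $v$. Thus $U$ is open, and its complement has codimension $c(\psi)$. We write $\mf{P}$ for the preimage in $\La$ of a prime $\mf{p}$ of $R$, and $k(\mf{p})$ for its residue field.

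\begin{definition}\label{def:frame}
A \emph{frame} consists of an element $f\in\mf{m}$ with $\Spec R[1/f]\subset U$, an element $g_0\in G$ such that $\nu_0=\Psi(g_0)-1$ divides $f$, and rows $(y_j,(m_{ji})_i)$ indexed by
$$
J=J_{\rel}\sqcup\bigsqcup_{v\in S_p}J_v,\qquad |J_{\rel}|=b-d,\qquad |J_v|=d_v .
$$
The following conditions are required.
\begin{enumerate}
\item[(a)] The local cocycle $\eta_{j,v}$ is a coboundary unless $j\in J_v$.
\item[(b)] For every twist $\chi$, each $\bar\eta_{j,v}$ lifts to a cocycle with values in $T_\chi$.
\item[(c)] Let $B$ be the $R$-module with generators $e_j$ for $j\in J$ and relations $\sum_j\bar m_{ji}e_j=0$, and let $y=\sum_j\bar y_je_j$, a cocycle $G\to B(\omega\Psi^{-1})$. If $f\notin\mf{p}$ and $\lambda\colon B\to k(\mf{p})$ is a nonzero $R$-linear map, then $\lambda\circ y$ is not a coboundary.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frames}
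There are finitely many frames whose sets $\Spec R[1/f]$ cover $U$.
\end{lemma}

\begin{proof}
It suffices to find a frame around a given $\mf{p}\in U$. For $v\in S_p$, the local cohomology of $T/\mf{P}T$ in degrees $0$ and $2$ is torsion over $R/\mf{p}$. After localization at $\mf{P}$, the local complex of $T$ is therefore a free module of rank $d_v$ in degree one.

Let $\mc{N}$ be the module of rows modulo the rows $(dx,0)$. It is the first cohomology group of the cone of the map $\La^b[-2]\to\rC(G,T)$ given by the $z_i$. The second cohomology group of the cone embeds in $\bigoplus_v\rH^2(G_v,T)$, so the localized cone has cohomology only in degree one. It has Tor-amplitude in $[1,2]$, since $G$ acts nontrivially on $T/\mf{P}T$. Hence $\mc{N}_{\mf{P}}$ is free, of rank $b+d$.

The map $\mc{N}\to\bigoplus_v\rH^1(G_v,T)$ given by the local cocycles is surjective, because the $\mathbf{z}_i$ generate $\rH^2_c(G,T)$. Choose a basis of $\mc{N}_{\mf{P}}$ made of a basis of the kernel and of lifts of bases of the summands. Clearing denominators gives rows that satisfy (a). The obstructions to (b) lie in the modules $\rH^2(G_v,T_\chi)$. There are finitely many of these, as $G_v$ has finitely many characters of order dividing $q$, and each vanishes at $\mf{P}$. We obtain (b) by multiplying the rows by an element outside $\mf{P}$.

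The rows and the $z_i$ define a map from the complex $\La^J\to\La^b$, placed in degrees $1$ and $2$, to $\rC(G,T)$. It is a quasi-isomorphism at $\mf{P}$, hence near $\mf{P}$. Base change to the residue field of a nearby prime gives (c) at that prime. Finally, choose $g_0$ with $\Psi(g_0)\not\equiv1\bmod\mf{p}$, and take $f\in\mf{m}-\mf{p}$ sufficiently divisible.
\end{proof}

\section{Twists and central extensions}\label{s:twist}

Fix a frame. For each of the finitely many possibilities for $(\chi|_{G_v})_{v\in S}$, fix cocycles
$$
\tilde\eta_{j,v}=\eta_{j,v}+\pi\eta'_{j,v}
$$
with values in $T_\chi$, taking $\tilde\eta_{j,v}$ to be a coboundary when $j\notin J_v$.

Given a twist $\chi$, define $h\colon G'\to\fp$ by $\chi\equiv1+\pi h\bmod\pi^2$. This homomorphism is ramified at $\mf{q}$. The modules $T$ and $T_\chi$ have the same cochains on $G'$, and their differentials satisfy
$$
d_\chi(\,\cdot\,)\equiv d(\,\cdot\,)+\pi h\cup(\,\cdot\,)\bmod\pi^2 .
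$$
By Lemma~\ref{lem:A}, each $\bar{\mathbf{z}}_i$ lifts to a $d_\chi$-cocycle $\tilde{\mathbf{z}}_i=\mathbf{z}_i+\pi\mathbf{z}'_i$. We then define $d_\chi$-cocycles $\delta_j$ by
\begin{equation}\label{eq:delta}
d_\chi(y_j,0)+(0,\tilde\eta_j)=\sum_i m_{ji}\tilde{\mathbf{z}}_i+\pi\delta_j .
\end{equation}
Their reductions are
\begin{equation}\label{eq:deltabar}
\bar\delta_j=(h\cup\bar y_j,\bar\eta'_j)-\sum_i\bar m_{ji}\bar{\mathbf{z}}'_i .
\end{equation}
Our aim is to express the classes of the $\bar\delta_j$ in terms of $g$.

The cup product $(y\cup a)(x,x')=y(x)\otimes\Psi(x)a(x')$ is a $2$-cocycle on $G$ with values in $(B\otimes_RA)(\omega)$. As a $G$-module, the latter is a product of copies of $\mu_p$. Choose normalized cocycles $\theta_s$ that form a basis of the finite group $\rH^2(G,\mu_p)$. Working in each factor, we can write
\begin{equation}\label{eq:beta}
y\cup a=d\beta+\sum_s\theta_s\,b_s
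\end{equation}
for a continuous function $\beta\colon G\to B\otimes_RA$ and elements $b_s\in B\otimes_RA$. These do not depend on $\chi$. Modulo the $b_s$, the functions $y$, $a$ and $\beta$ are the entries of a Heisenberg representation of $G$, with $\beta$ in the corner.

\begin{proposition}\label{prop:rec}
There is a finite set $\mc{F}$ of functions $\Phi=\kappa+e\beta$, with $\kappa\in B\otimes_RA$ and $e\in\fp^\times$, having the following property. For every twist $\chi$, there is a $\Phi\in\mc{F}$ such that $\sum_je_j\otimes\bar\delta_j$ is the image of $\Phi(g)$ in $B\otimes_R(A/Ra(g))$.
\end{proposition}

\begin{proof}
Let $l\colon B\otimes_RA\to\fp$ be a continuous functional that kills the $b_s$. The functionals $l(e_j\otimes\,\cdot\,)$ on $A$ are cocycles $c_j\colon G\to R^\vee(\Psi)$. With $\varepsilon=l\circ\beta$, they satisfy
$$
\sum_j\bar m_{ji}c_j=0\qquad\text{and}\qquad\sum_j\bar y_j\cup c_j=d\varepsilon .
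$$
For $v\in S$, we have $d\bar\eta'_{j,v}=-h\cup\bar\eta_{j,v}$ and $\sum_j\bar\eta_{j,v}\cup c_j=-d\varepsilon$ on $G_v$. Hence
\begin{equation}\label{eq:kappa}
\sum_{v\in S}\inv_v\Bigl(\sum_j\bar\eta'_{j,v}\cup c_j+h\cup\varepsilon\Bigr)
\end{equation}
is a sum of invariants of cocycles. It is linear in $l$ and depends on $\chi$ only through $(\chi|_{G_v})_{v\in S}$. It therefore equals $l(\kappa)$, for one of finitely many elements $\kappa$ independent of $l$.

Now suppose that $l$ also kills $B\otimes a(g)$. Then the $c_j$ vanish on $G_{\mf{q}}$. In $\sum_j\bar\delta_j\cup c_j$, the terms involving the $\bar{\mathbf{z}}'_i$ in \eqref{eq:deltabar} cancel, and the global component is $h\cup d\varepsilon=-d(h\cup\varepsilon)$. By \eqref{eq:pair},
$$
\sum_j\langle\bar\delta_j,c_j\rangle=l(\kappa)+\inv_{\mf{q}}(h\cup\varepsilon).
$$
The restriction of $\varepsilon$ to $G_{\mf{q}}$ is an unramified homomorphism. As $h$ is ramified, local duality gives $\inv_{\mf{q}}(h\cup\varepsilon)=e\,\varepsilon(g)$ for some $e\in\fp^\times$ independent of $l$. Thus $\sum_je_j\otimes\bar\delta_j$ and $\kappa+e\beta(g)$ agree modulo $B\otimes a(g)$ and the $\fp$-span of the $b_s$. That span is finite, so we may absorb it into $\kappa$.
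\end{proof}

We convert this into a matrix of relations. Put $\bar{\mathbf{z}}_0=a(g_0)$, and define
$$
\pr\colon A\to\bar Y,\qquad \pr(x)=\nu_0x-\nu(x)\bar{\mathbf{z}}_0 .
$$
On $\bar Y$, this is multiplication by $\nu_0$. Our matrices have rows indexed by $\{0\}\sqcup J$ and columns indexed by $\{0,\dots,b\}$. Fix a lift $\tilde\nu_0\in\La$ of $\nu_0$. Let $M$ be the matrix with entries $\tilde\nu_0m_{ji}$ for $j\in J$ and $i\ge1$, and with zeros in row $0$ and column $0$.

\begin{definition}
A matrix $u$ over $R$ is \emph{adapted} to $(\Phi,g)\in\mc{F}\times G_0$ if
\begin{align*}
u_{00}&=\Psi(g)-1, & \sum_{i\ge1}u_{0i}\bar{\mathbf{z}}_i&=\pr(a(g)),\\
\sum_{j\in J}u_{j0}e_j&=(1\otimes\nu)\Phi(g), & \sum_{j\in J,\,i\ge1}u_{ji}\,e_j\otimes\bar{\mathbf{z}}_i&=(1\otimes\pr)\Phi(g).
\end{align*}
\end{definition}

These are equations in $R$, $\bar Y$, $B$ and $B\otimes_R\bar Y$, and they always have solutions. Their right-hand sides are continuous in $g$. So if $u$ is adapted to $(\Phi,g)$ and $n$ is given, then every $g'$ close enough to $g$ has an adapted matrix congruent to $u$ modulo $\mf{m}^n$.

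\begin{proposition}\label{prop:matrix}
Let $\chi$ and $\Phi$ be as in Proposition~\ref{prop:rec}, let $u$ be any matrix adapted to $(\Phi,g)$, and let $f\notin\mf{p}$. There are generators $x_0,\dots,x_b$ of $Y_{\chi,\mf{P}}$ and a lift $u'$ of $u$ to $\La_{\mf{P}}$ such that
$$
\sum_{i=0}^b(M+\pi u')_{ji}\,x_i
$$
is zero for $j\in\{0\}\cup J_{\rel}$ and lies in $D_{v,\mf{P}}$ for $j\in J_v$.
\end{proposition}

\begin{proof}
The elements $\sum_je_j\otimes\nu_0\bar\delta_j$ and $\sum_je_j\otimes\sum_{i\ge0}u_{ji}\bar{\mathbf{z}}_i$ of $B\otimes_R(Y_\chi/\pi Y_\chi)$ are both the image of $\nu_0\Phi(g)$. By the definition of $B$, there are elements $t_1,\dots,t_b\in Y_\chi$ with
$$
\nu_0\bar\delta_j=\sum_{i\ge0}u_{ji}\bar{\mathbf{z}}_i+\sum_{i\ge1}\bar m_{ji}\bar t_i\qquad(j\in J).
$$
Let $x_0$ lift $\bar{\mathbf{z}}_0$, and put $x_i=\tilde{\mathbf{z}}_i+\pi\tilde\nu_0^{-1}t_i$ for $i\ge1$. Since $A_{\mf{p}}=\bar Y_{\mf{p}}\oplus R_{\mf{p}}\bar{\mathbf{z}}_0$, these generate $Y_{\chi,\mf{P}}$ by Lemma~\ref{lem:A} and Nakayama's lemma.

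Take any lift $\tilde u$ of $u$. Multiplying \eqref{eq:delta} by $\tilde\nu_0$ gives
$$
\tilde\nu_0\cdot(0,\tilde\eta_j)\equiv\sum_{i\ge0}(M+\pi\tilde u)_{ji}\,x_i\bmod\pi^2Y_{\chi,\mf{P}} .
$$
The class on the left is zero for $j\in J_{\rel}$ and lies in $D_v$ for $j\in J_v$. For the remaining row, $\sum_{i\ge0}u_{0i}\bar{\mathbf{z}}_i=\nu_0a(g)$ is zero in $Y_\chi/\pi Y_\chi$, so $\sum_i\pi\tilde u_{0i}x_i$ is divisible by $\pi^2$. Each error is $\pi^2$ times a combination of the $x_i$, and we remove it by changing the lift.
\end{proof}

It remains to see how adapted matrices move with $g$. Let $N\subset G$ be the common kernel of $\Psi$ and $\omega$. Its quotient $G/N$ is abelian, and $a$ and $y$ restrict to homomorphisms $N\to\bar Y$ and $N\to B$. For a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma$, let $R_0$ be the closed $\fp$-subalgebra of $R$ generated by the $\gamma_i+\gamma_i^{-1}$. It is a complete Noetherian local ring over which $R$ is finite.

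\begin{lemma}\label{lem:span}
Let $N_1$ be a sufficiently small open subgroup of $N$ that is normal in $G$, and let $N_2$ be the closure of $[N_1,N_1]$. Suppose that $f\notin\mf{p}$.
\begin{enumerate}
\item[(i)] For $g\in G_0$, $x\in N_1$ and $z\in N_2$, we have
\begin{gather*}
a(gxz)=a(g)+\Psi(g)a(x),\qquad (1\otimes\nu)\beta(gxz)=(1\otimes\nu)\beta(g)-y(x),\\
\beta(gxz)=\beta(gx)+\beta(z).
\end{gather*}
\item[(ii)] The pairs $(a(x),y(x))$ with $x\in N_1$ form an $R_0$-module that spans $(\bar Y\oplus B)\otimes_Rk(\mf{p})$.
\item[(iii)] The elements $(1\otimes\pr)\beta(z)$ with $z\in N_2$ form an $R_0$-module that spans $B\otimes_R\bar Y\otimes_Rk(\mf{p})$.
\end{enumerate}
For finitely many frames, the joint images of $N_1$ and $N_2$ are also $R_0$-modules.
\end{lemma}

\begin{proof}
There is an open normal subgroup $G_1\subset G_0$ of $G$ such that the $\theta_s$ vanish when either argument lies in $G_1$. By \eqref{eq:beta},
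\begin{equation}\label{eq:heis}
\beta(gx)=\beta(g)+\beta(x)-y(g)\otimes\Psi(g)a(x)\qquad(g\in G_0,\ x\in G_1).
\end{equation}
Together with the cocycle relation for $y$, this shows that $(1\otimes\nu)\beta+\Psi y$ is a homomorphism $G_1\to B$. Its kernel is open, because $G_1$ has finite abelianization modulo $p$. Any $N_1$ inside this kernel satisfies (i).

Lift $\gamma\in\Gamma$ to an element of $G$ on which $\psi$ and $\omega$ are trivial. Conjugation by the lift multiplies $(a(x),y(x))$ by $(\gamma,\gamma^{-1})$. The image of $N_1$ is thus a compact group stable under the scalars $\gamma+\gamma^{-1}$, and so is an $R_0$-module. Some $\gamma$ has infinite order in $k(\mf{p})^\times$, because $\mf{p}\ne\mf{m}$. For this $\gamma$ we have $\gamma\neq\gamma^{-1}$, so the span in (ii) is the direct sum of its two projections.

To see that the projections are onto, let $c$ be a cocycle with values in $k(\mf{p})(\Psi)$ or $k(\mf{p})(\omega\Psi^{-1})$ that vanishes on $N_1$. Then $c(N)$ is finite and stable under $\gamma$, hence zero. So $c$ is a cocycle for a nontrivial character of the abelian group $G/N$, and it is a coboundary. If a functional on $B\otimes k(\mf{p})$ kills $y(N_1)$, it is therefore zero by Definition~\ref{def:frame}(c). If a functional $\lambda$ on $\bar Y\otimes k(\mf{p})$ kills $a(N_1)$, then $\lambda\circ\pr\circ\,a$ is a coboundary that vanishes at $g_0$, so it is zero. As $a(G)$ generates $A$ and $\pr$ is onto at $\mf{p}$, we get $\lambda=0$. This proves (ii).

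By \eqref{eq:heis}, the function $\beta$ is a homomorphism on $N_2$, and its image is the closed subgroup generated by
$$
y(x')\otimes a(x)-y(x)\otimes a(x')\qquad(x,x'\in N_1).
$$
This expression is bilinear in $(a(x),y(x))$ and $(a(x'),y(x'))$, so (iii) follows from (ii). The arguments for stability under $R_0$ apply equally to several frames at once.
\end{proof}

\section{Codimension in families}\label{s:codim}

In this section, we prove three lemmas of commutative algebra. The first two rest on the following fact. Let $Q$ be a prime of height at least $c$ in a regular domain, and let $x\notin Q$. Then every prime containing $Q$ and $x$ has height at least $c+1$, and hence height at least $c$ modulo $x$.

\begin{lemma}\label{lem:cone}
Let $V$ be a closed subset of codimension at least $c$ in $\mathbb{A}^n$ over $\mc{O}[1/p]$, and let $M\in\La^n$. There is a closed subset $W\subset\mathbb{A}^n_R$ of codimension at least $c$ with the following property. Let $\mf{Q}\subset\mf{P}$ be primes of $\La$ with $\pi\in\mf{P}-\mf{Q}$, and let $u'\in\La_{\mf{P}}^n$. If $M+\pi u'$ lies in $V$ modulo $\mf{Q}$, then $u'$ lies in $W$ modulo $\mf{P}$.
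\end{lemma}

\begin{proof}
The map $z\mapsto M+\pi z$ is an automorphism of $\mathbb{A}^n$ over $\La[1/p]$, so the preimage of $V$ has codimension at least $c$. Let $\mc{V}$ be the closure of this preimage in $\mathbb{A}^n_\La$, and let $W$ be its fiber at $\pi=0$. No component of $\mc{V}$ lies in that fiber, so $W$ has codimension at least $c$. The morphism $u'\colon\Spec(\La_{\mf{P}}/\mf{Q}\La_{\mf{P}})\to\mathbb{A}^n_\La$ sends the generic point into $\mc{V}$, and therefore also the closed point.
\end{proof}

Call a probability measure on $R$ \emph{diffuse} if every coset of every nonmaximal prime has measure zero. Haar measure on $R_0$ is diffuse, since $R_0$ has infinite image in $R/\mf{p}$ for $\mf{p}\ne\mf{m}$. The image of Haar measure on $G_0$ under $g\mapsto\Psi(g)-1$ is diffuse as well, since $\Psi(G_0)$ is infinite modulo $\mf{p}$.

A statement about $t=(t_1,\dots,t_s)$ holds for \emph{successively almost all} $t$ if it holds for almost every $t_1$, for almost every $t_2$, and so on. If the set on which it holds is measurable, then that set has full measure by Fubini's theorem.

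\begin{lemma}\label{lem:slice}
Let $f\in\mf{m}$, and let $W\subset\mathbb{A}^m\times\mathbb{A}^n$ be a closed subset over $R[1/f]$ of codimension at least $c$. For $u\in R^m$, let $W_u\subset\mathbb{A}^n$ be its slice over $u$.
\begin{enumerate}
\item[(i)] If $m=1$, then $W_u$ has codimension at least $c$ for almost every $u$ with respect to any diffuse measure.
\item[(ii)] Let $L\colon R^s\to R^m$ be an affine map whose linear part is surjective over $R[1/f]$. Then $W_{L(t)}$ has codimension at least $c$ for successively almost all $t\in R_0^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $z$ be the first coordinate. The slice has the required codimension unless $z-u$ lies in one of the finitely many minimal primes $Q$ of $W$. For each $Q$, this restricts $u$ to one coset of $Q\cap R$, and that prime is not maximal because $f\notin Q$. For (ii), pull $W$ back along the smooth morphism $L\times\mathrm{id}$, which preserves codimension, and apply (i) to $t_1,\dots,t_s$ in turn.
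\end{proof}

\begin{lemma}\label{lem:open}
For $c\le r$, the set of $(x_1,\dots,x_n)\in R^n$ that generate an ideal of height at least $c$ is open.
\end{lemma}

\begin{proof}
Given such a tuple, choose $w_1,\dots,w_{r-c}\in\mf{m}$ and $k$ with $\mf{m}^k\subset(x,w)$. If $x'\equiv x\bmod\mf{m}^{k+1}$, then $\mf{m}^k\subset(x',w)$ by Nakayama's lemma. Hence $\dim R/(x')\le r-c$.
\end{proof}

\section{Main theorems}\label{s:main}

Consider the affine space of matrices with rows indexed by $\{0\}\sqcup J$ and with $b+1$ columns. The sizes of the blocks of $J$ are the same for all frames. For $P\subset S_p$, deleting the rows in $J_v$ for $v\in P$ leaves $b+1+d-d_P$ rows. Let $V_P$ be the locus, over $\mc{O}[1/p]$, where the remaining matrix has rank at most $b$.

\begin{theorem}\label{thm:main}
Let $\mc{P}$ be a collection of subsets of $S_p$, and suppose that $V=\bigcap_{P\in\mc{P}}V_P$ has codimension at least $c$. For almost all twists $\chi$, every prime of $\La$ that does not contain $p$ and lies in the support of $X_P^{\psi\chi}$ for all $P\in\mc{P}$ has height at least $\min(c,c(\psi))$.
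\end{theorem}

\begin{proof}
Choose finitely many frames, indexed by $\alpha$, as in Lemma~\ref{lem:frames}. Let $W_\alpha$ be the set attached by Lemma~\ref{lem:cone} to $V$ and the matrix $M_\alpha$, and fix finitely many polynomials $F_{\alpha,k}$ over $R$ that define it. For a tuple $u=(u_\alpha)$ of matrices over $R$, let $I(u)$ be the ideal generated by all $f_\alpha F_{\alpha,k}(u_\alpha)$.

Fix a tuple $\Phi=(\Phi_\alpha)\in\prod_\alpha\mc{F}_\alpha$. Let $\Omega_\Phi$ be the set of $g\in G_0$ for which there are matrices $u_\alpha$ adapted to $(\Phi_\alpha,g)$ such that $I(u)$ has height at least $\min(c,c(\psi))$. It is open, by Lemma~\ref{lem:open} and the continuity of adapted matrices. We claim that it has full measure.

Choose $N_1$ as in Lemma~\ref{lem:span} for all the frames. Let $\mc{A}_1$ be the set of tuples in $\prod_\alpha(R^b\oplus R^J)$ that lift $(a(x),y_\alpha(x))_\alpha$ for some $x\in N_1$. Let $\mc{A}_2$ be the set of tuples in $\prod_\alpha R^J\otimes_RR^b$ that lift $((1\otimes\pr_\alpha)\beta_\alpha(z))_\alpha$ for some $z\in N_2$. These are finitely generated $R_0$-modules, so we may choose linear surjections
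$$
L_1\colon R_0^s\to\mc{A}_1\qquad\text{and}\qquad L_2\colon R_0^{s'}\to\mc{A}_2 .
$$
By parts (ii) and (iii) of Lemma~\ref{lem:span}, the $R$-linear extensions of their $\alpha$-components are surjective over $R[1/f_\alpha]$. Surjections of profinite groups have continuous sections. Hence there are continuous maps $t\mapsto x(t)\in N_1$ and $t'\mapsto z(t')\in N_2$ such that $L_1(t)$ and $L_2(t')$ arise from $x(t)$ and $z(t')$.

Write $\Phi_\alpha=\kappa_\alpha+e_\alpha\beta_\alpha$. By Lemma~\ref{lem:span}(i), the element $g\,x(t)z(t')$ has an adapted matrix $u_\alpha$ of the following shape.
\begin{itemize}
\item The corner entry is $\Psi(g)-1$.
\item The other entries of row $0$ and column $0$ are obtained by scaling the two parts of $L_1(t)_\alpha$ by $\nu_{0,\alpha}\Psi(g)$ and $-e_\alpha$, and adding a vector that depends only on $g$.
\item The remaining block is the sum of $e_\alpha L_2(t')_\alpha$ and a matrix that depends only on $g$ and $t$.
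\end{itemize}
The scaling factors are units in $R[1/f_\alpha]$. Apply Lemma~\ref{lem:slice} to these three groups of coordinates in order. For successively almost all $(g,t,t')$ and every $\alpha$, we find that $u_\alpha^{-1}(W_\alpha)$ has codimension at least $c$ in $\Spec R[1/f_\alpha]$. A prime containing $I(u)$ lies either in one of these sets or outside $U$. So its height is at least $\min(c,c(\psi))$, and $g\,x(t)z(t')\in\Omega_\Phi$. The map $(g,t,t')\mapsto g\,x(t)z(t')$ is continuous and carries the product of the Haar measures to Haar measure on $G_0$. The claim now follows from Fubini's theorem.

Let $\Omega$ be the intersection of the finitely many $\Omega_\Phi$. It is open and of full measure in $G_0$, so it contains open and closed subsets of measure arbitrarily close to that of $G_0$. By Chebotarev's theorem, the primes that admit a twist but have no Frobenius element in $\Omega$ have density zero.

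Now let $\chi$ be a twist at $\mf{q}$, with the embedding at $\mf{q}$ chosen so that $g\in\Omega$. Take the $\Phi_\alpha$ given by Proposition~\ref{prop:rec} and matrices $u_\alpha$ as in the definition of $\Omega_\Phi$. Let $\mf{Q}$ be a prime as in the statement, and let $\mf{P}$ be minimal over $\mf{Q}+\pi\La$. Its image $\mf{p}$ in $R$ has the same height as $\mf{Q}$.

Suppose that $f_\alpha\notin\mf{p}$, and take $u'_\alpha$ as in Proposition~\ref{prop:matrix}. By Lemma~\ref{lem:X}, the localization of $X_P^{\psi\chi}$ at $\mf{Q}$ has $b+1$ generators, and the rows of $M_\alpha+\pi u'_\alpha$ outside the $J_v$ with $v\in P$ are relations among them. This localization is nonzero for every $P\in\mc{P}$, so $M_\alpha+\pi u'_\alpha$ lies in $V$ modulo $\mf{Q}$. By Lemma~\ref{lem:cone}, the matrix $u_\alpha$ lies in $W_\alpha$ modulo $\mf{p}$. Thus $\mf{p}$ contains $I(u)$, and the theorem follows.
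\end{proof}

\begin{remark}
Theorem~\ref{thm:main} holds with the same proof for any totally imaginary field of degree $2d$ and any odd $p$, once $X_P$ is replaced by its largest quotient in which the primes of $S_p-P$ split completely. The CM hypothesis served only to make that replacement unnecessary and to ensure that $c(\psi)\ge2$.
\end{remark}

\begin{proof}[Proof of Theorem A]
Put $\delta=d-d_P$. The matrices with $b+1+\delta$ rows, $b+1$ columns and rank at most $b$ form a variety of codimension $\delta+1$. So (i) is the case $\mc{P}=\{P\}$ of Theorem~\ref{thm:main}.

Suppose that no prime is exceptional. Then $\rH^2(G_v,T_\chi)=0$ for $v\in S$. The quotient of $Y_\chi$ in Lemma~\ref{lem:X} is therefore $\rH^2$ of the complex defined like $\rC_c(G',T_\chi)$, but with local terms only at $P$. This complex has Euler characteristic $-\delta$. Modulo the maximal ideal, it has no $\rH^0$ because $\psi\ne\omega$, and no $\rH^3$ because there is no condition at $\mf{q}$. Its $\rH^2$ thus has a presentation $\La^{n+\delta}\to\La^n$.

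Over a regular ring, the minimal primes in the support of such a cokernel have height at most $\delta+1$. If they all have height $\delta+1$, the Buchsbaum--Rim complex is a free resolution of length $\delta+1$, and the cokernel is Cohen--Macaulay \cite[\S A2.6]{Ei}. Since $c(\psi)=r\ge\delta+1$, part (i) shows that this applies over $\La[1/p]$. This proves (ii).

For (iii), it remains to show that $X_P^{\psi\chi}$ vanishes at $\pi\La$. Let $K_0=E_\psi(\mu_p)\widetilde E$ and $C=\Gal(K/K_0)$. As $C$ is cyclic, the coinvariants $(X_P)_C$ are $\Gal(L/K)$ for an abelian pro-$p$ extension $L/K_0$ unramified outside $P\cup\{\mf{q}\}$. Modulo the subgroup generated by inertia over $\mf{q}$, the group $\Gal(L/K_0)^\psi$ is a quotient of $X_P^\psi$. The $\psi$-part of that subgroup, taken modulo $\pi$, is killed by $\Psi(g)-1$, since Frobenius acts trivially on tame inertia modulo $p$. This element is nonzero, as $\mf{q}$ is finitely decomposed in the cyclotomic $\zp$-extension. Hence $\Gal(L/K_0)^\psi$ and its submodule $(X_P)_C^\psi$ vanish at $\pi\La$. The latter agrees with $X_P^{\psi\chi}$ modulo $\pi$, and we conclude by Nakayama's lemma.
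\end{proof}

\begin{proof}[Proof of Theorem B]
Each $V_{\Sigma_i}$ is defined by one maximal minor. List the primes of $\Sigma_0-\Sigma_m$ as $v_1,\dots,v_n$ in such a way that each $\Sigma_0-\Sigma_i$ is an initial segment. Order the rows that occur as
$$
J_{\bar v_1},\dots,J_{\bar v_n},\quad\text{the rows common to all the minors},\quad J_{v_1},\dots,J_{v_n}.
$$
Each of the $m+1$ minors then uses consecutive rows, and their first rows are distinct. For the lexicographic order, their leading terms are their main diagonals, which involve disjoint sets of variables. The minors therefore form a regular sequence, and $\bigcap_iV_{\Sigma_i}$ has codimension $m+1$. A prime containing $\mc{L}_{\Sigma_i,\psi\chi}$ lies in the support of $X_{\Sigma_i}^{\psi\chi}$, so Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $F=F_0E_\chi$, and let $X$ be the unramified Iwasawa module over $F\widetilde E$. After extending scalars and inverting $p$, it is the sum of the corresponding module for $F_0$ and the modules $X_\varnothing^{\psi\chi^i}[1/p]$. Here $\psi$ runs over the characters of $\Gal(F_0/E)$ and $\chi^i\ne1$. Each such $\chi^i$ is a twist of order dividing $q$. By finitely many applications of Theorem A(i), the module $X[1/p]$ is pseudo-null for almost all $\chi$. The proof of Theorem A(iii) shows that the coinvariants of $X/pX$ under the cyclic $p$-group $\Gal(F/F_0)$ are torsion over $\fp\ps{\Gamma}$. The same then holds for $X/pX$, so $X$ is pseudo-null.

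For a multiple $\zp$-extension $L/F$ containing $F\widetilde E$, let $\rH^2(L)$ be the second $p$-ramified Iwasawa cohomology group of $\zp(1)$. By Poitou--Tate duality, it contains the unramified Iwasawa module of $L$. For $L=F\widetilde E$, the quotient embeds in a sum of modules $\zp\ps{\Gamma/\Gamma_w}$ with $\Gamma_w$ of rank at least two (cf.\ \cite[\S2]{B2}). So $\rH^2(F\widetilde E)$ is pseudo-null.

Let $\widetilde F$ be the compositum of the $\zp$-extensions of $F$. Since the cohomological dimension is two, $\rH^2(F\widetilde E)$ is the base change of $\rH^2(\widetilde F)$ to $\zp\ps{\Gamma}$. If the support of $\rH^2(\widetilde F)$ contained the zero locus of a nonunit, the same would be true after this base change. Thus $\rH^2(\widetilde F)$ is pseudo-null, and so is the unramified module that it contains.
\end{proof}

\section{The top Chern class}

We now prove Theorem D, and we assume its hypotheses. The groups $\rH^2(G_v,\bar T)$ vanish for $v\in S$. So $\rH^2(G,\bar T/\mf{m}\bar T)$ is dual to a group of everywhere unramified classes, and it is zero because $p$ does not divide the class number of $E_\psi$. The complex $\rC(G,\bar T)$ is then quasi-isomorphic to a free $R$-module of rank $d$ in degree one. Let $y_1,\dots,y_d$ be cocycles that form a basis, and put
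$$
I_g=(\Psi(g)-1,\,y_1(g),\dots,y_d(g))\subset R .
$$

\begin{proposition}\label{prop:rank}
If $\chi$ is any twist for which $R/I_g$ has finite length $n$, then $X_\varnothing^{\psi\chi}[1/p]$ has dimension $n$ over $\mc{O}[1/p]$.
\end{proposition}

\begin{proof}
Let $H=\rH^2(G',T_\chi)$, so that $H[1/p]\cong X_\varnothing^{\psi\chi}[1/p]$ by Lemma~\ref{lem:X}. Since $\rH^2(G,\bar T)=0$, no nonzero class in $\rH^1(G,\bar T^*)$ is locally trivial at all primes of $S$. The Poitou--Tate sequence then gives
$$
H/\pi H\cong\rH^2(G_{\mf{q}},\bar T)=\rH^2(G_{\mf{q}},T_\chi)\cong R/(\Psi(g)-1).
$$
If $\Psi(g)-1$ is a unit, there is nothing more to prove. Otherwise $H$ is cyclic and nonzero. As in the proof of Theorem A(ii), it is then the quotient of $\La$ by $d+1$ elements. We may take these to be a lift $u_0$ of $\Psi(g)-1$ and multiples $\pi u_1,\dots,\pi u_d$ of $\pi$. Since $\pi\nmid u_0$, we get
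$$
\pi H\cong\La/(u_0,\dots,u_d).
$$

The module $\pi H$ is the kernel of localization at $\mf{q}$. It is therefore dual to the group $\mc{Z}$ of classes in $\rH^1(G',T_\chi^*)$ that are locally trivial at all primes of $S\cup\{\mf{q}\}$. We compute $\mc{Z}[\pi]$. The module $T_\chi^*$ has no invariants under $G'$ or under $G_v$ for $v\in S$. At $\mf{q}$, its invariants are the elements of $\bar T^*$ killed by $\Psi(g)-1$. As $\bar T^*$ is divisible by $\Psi(g)-1$, evaluation at a generator of tame inertia identifies $\rH^1(G_{\mf{q}},\bar T^*)$ with the same group. Under these identifications, the connecting map for multiplication by $\pi$ is multiplication by a unit. Hence $\rH^1(G_{\mf{q}},\bar T^*)\to\rH^1(G_{\mf{q}},T_\chi^*)$ is zero.

It follows that $\mc{Z}[\pi]$ consists of the classes in $\rH^1(G',\bar T^*)$ that are locally trivial at $S$, with no condition at $\mf{q}$. By Poitou--Tate duality, this group is dual to the cokernel of
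$$
\rH^1(G,\bar T)\to\rH^1_{\mathrm{ur}}(G_{\mf{q}},\bar T)=R/(\Psi(g)-1),
$$
which is $R/I_g$. Thus $\La/(\pi,u_0,\dots,u_d)\cong R/I_g$. This has finite length and $\La$ is regular of dimension $d+2$. So either the ring is zero or $\pi,u_0,\dots,u_d$ is a regular sequence. In both cases, $\pi H$ is free of rank $n$ over $\mc{O}$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemma~\ref{lem:open}, the set $\Omega$ of $g\in G_0$ for which $R/I_g$ has finite length is open. The $y_j$ remain independent modulo coboundaries over every $k(\mf{p})$. As in Lemma~\ref{lem:span}(ii), the vectors $(y_j(x))_j$ with $x\in N$ form an $R_0$-module that spans $k(\mf{p})^d$ for every $\mf{p}\ne\mf{m}$. Moreover, $y_j(gx)=y_j(g)+\Psi(g)^{-1}y_j(x)$ for $g\in G_0$ and $x\in N$.

Apply Lemma~\ref{lem:slice} to the origin in $\mathbb{A}^{d+1}$, with $f$ running over generators of $\mf{m}$. Slice first with $\Psi(g)-1$ and then with the $y_j(gx)$, as in the proof of Theorem~\ref{thm:main}. Nonmaximal primes of $R$ have height at most $d$, so we conclude that $\Omega$ has full measure. Proposition~\ref{prop:rank} and Chebotarev's theorem give the formula for almost all twists.

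Finally, there is an open normal subgroup of $G$ on which $I_g\subset\mf{m}^n$, so that $R/I_g$ has length at least $n$. We may shrink it so that every prime with Frobenius element in it admits a twist. It meets $\Omega$ in a nonempty open set, and Chebotarev's theorem gives the last assertion.
\end{proof}

\end{document}
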